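\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\newcommand{\mc}{\mathcal}
\newcommand{\mconv}{\operatorname{mconv}}
\newcommand{\oconv}{\operatorname{oconv}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\len}{\operatorname{len}}

\title{Cuntz Algebras, Finite Presentations, and Free Convex Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which sets are coordinate projections of the matrix convex hull and of the operator convex hull of a bounded free semialgebraic set. The operator hull can project onto any compact matrix convex set. At the same time, the matrix hull can project onto any matrix convex subset whose levels are countable unions of semialgebraic sets over one finitely generated field. These conditions are also necessary. One polynomial inequality and two additional variables always suffice, and we characterize when its coefficients can be chosen rational. The construction comes from an analogue of Higman's embedding theorem: after tensoring with the Cuntz algebra $\mc O_2$, every separable unital $C^*$-algebra is the universal $C^*$-algebra of a finitely generated quadratic module. As an application, every closed cone with an order unit occurs, up to closure, in the non-commutative membership problem.
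\end{abstract}

\maketitle

\section{Introduction}

A polynomial inequality in non-commuting variables can be evaluated on hermitian matrices of any size, and on bounded operators. Compressing its solutions to finite-dimensional subspaces produces two convex objects: the matrix convex hull, which comes from the matrix solutions, and the operator convex hull, which comes from all solutions (see \cite{ew,hkm,ant} for background). Free semialgebraic sets that are convex to begin with are very rigid \cite{hm12}, and operator convex hulls can be approximated from outside by projections of free spectrahedra \cite{hkm}. The hulls themselves are less well behaved. Alekseev, Netzer and Thom \cite{ant} used the discrete Heisenberg group to show that either hull can be non-semialgebraic at scalar level. They deduced that a finitely generated quadratic module can meet a finite-dimensional space in a non-semialgebraic set, which answers the non-commutative membership problem negatively. Related obstructions for projections are collected in \cite{dnt}.

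Further phenomena have since been found in the algebras of quantum information theory. The set of finite-dimensional quantum correlations need not be closed \cite{slo}, and its closure can be smaller than the commuting-operator set \cite{mip}. Membership in these sets is undecidable for a fixed Bell scenario \cite{fms}, and so is positivity in tensor products of free algebras \cite{msz}. Recently Gao, Ji and Liu \cite{gjl} showed that the correlation sets are non-semialgebraic already for four binary measurements per party. Each of these results exhibits a defect of particular hulls. They leave open which hulls exist.

We answer this question up to a coordinate projection. Our main result, Theorem \ref{main}, says that two matrix convex sets $L\subseteq K$ are the projections of the matrix and the operator convex hull of one bounded free semialgebraic set if and only if $K$ is compact and the levels of $L$ are countable unions of semialgebraic sets over a common finitely generated field. For example, every compact convex subset of the plane is the projection of the scalar level of an operator convex hull in three variables.

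In Section \ref{systems} we turn a computably enumerable family of inequalities into one that is produced by a finite automaton. In Section \ref{cuntz} we let the Cuntz algebra run this automaton on all inputs at once. This gives a $C^*$-version of Higman's embedding theorem \cite{hig}, and in fact one finite presentation with a real parameter that yields all algebras $\mc B\otimes\mc O_2$ with $\mc B$ separable and unital. In Section \ref{finite} we deform the Cuntz relations, so that the finite-dimensional solutions can be prescribed as well. Section \ref{convex} contains the characterization of the hulls, its version for rational coefficients, sharp bounds on the number of additional variables, and the consequences for the membership problem.

Several ingredients are borrowed. Diophantine representations are the basis of Valiev's proof of Higman's theorem (see \cite[Section IV.7]{ls}). Encoding Diophantine equations in matrix products is a known technique \cite{bell}; see \cite{dgkn} for related positivity problems. The use of $\mathfrak{sl}_2$-relations to produce integers in free semialgebraic sets goes back to Putinar (see \cite[Section 2]{dnt}). Computably enumerable presentations of $C^*$-algebras were studied by Fox \cite{fox}. We know of no earlier characterization of the hulls, and of no earlier embedding theorem of this kind for $C^*$-algebras.

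\section{Systems of inequalities}\label{systems}

We first fix the language and prepare the tools that do not involve Cuntz algebras. Throughout, $\N=\{0,1,2,\dots\}$, and c.e.\ means computably enumerable.

\begin{Def}
A \emph{system} in the hermitian variables $z=(z_1,\dots,z_n)$ is a set $S$ of hermitian elements of $\C\langle z\rangle$. A \emph{solution} is a tuple $Z$ of bounded hermitian operators on a non-zero Hilbert space with $q(Z)\geqslant0$ for all $q\in S$. The system is \emph{bounded} if the norms of the entries of all its solutions have a common bound. It is \emph{contractive} if it contains $1-z_j^2$ for every $j$. For bounded $S$ we write $C^*(S)$ for the universal unital $C^*$-algebra generated by a solution.
\end{Def}

An equation $f=0$ stands for the four polynomials $\pm(f+f^*)$, $\pm i(f-f^*)$. A non-hermitian variable stands for $y'+iy''$ with two hermitian variables $y',y''$. A polynomial is \emph{rational} if its coefficients lie in $\Q[i]$, and \emph{integral} if they lie in $\Z[i]$. Clearing denominators makes a rational system integral. We write $|q|$ for the sum of the absolute values of the real and imaginary parts of the coefficients of $q$. Then $\|q(Z)\|\leq|q|$ for contractions $Z_j$.

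Let $P$ be finite and bounded, and choose $R\in\N$ such that $R-\sum z_j^2$ is nonnegative on all solutions. Let $\mc Q(P)$ be the set of finite sums of terms $v^*qv$, with $v\in\C\langle z\rangle$ and $q\in P\cup\{1,R-\sum z_j^2\}$. This is a finitely generated archimedean quadratic module, and $C^*(P)$ is its universal $C^*$-algebra in the sense of \cite{cim,ant}. We use the archimedean Positivstellensatz in the following form (see \cite{hm04} and \cite[Section 2]{ant}). If $\ell$ is a hermitian $s\times s$ matrix polynomial, and $\ell\geqslant\varepsilon$ on all solutions of $P$ for some $\varepsilon>0$, then $\ell$ is a finite sum of terms $v^*qv$ as above, where now $v$ is a row of $s$ polynomials.

\begin{Lemma}\label{enum}
Let $P$ be a finite bounded rational system. There is a c.e.\ set of rational hermitian matrix polynomials, all nonnegative on the solutions of $P$, that contains every such polynomial which is $\geqslant\varepsilon$ on all solutions for some $\varepsilon>0$.
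\end{Lemma}

\begin{proof}
Take those $\ell$ that are sums of terms $v^*qv$ as above. For a fixed bound on the degree of the $v$, this is a semidefinite feasibility problem with rational data. It is decidable by Tarski's theorem.
\end{proof}

The Davis--Putnam--Robinson--Matiyasevich theorem \cite{mat} states that for each c.e.\ set $E\subseteq\N^k$ there is a commutative polynomial $F$ over $\Z$ such that $\nu\in E$ if and only if $F(\nu,\nu')=0$ for some tuple $\nu'$ over $\N$. We call $F$ a Diophantine representation of $E$.

\begin{Def}
Let $\Sigma$ be a finite alphabet. A function $r$ from the words over $\Sigma$ to $\Z[i]\langle z\rangle$ is \emph{recognizable} if
\[
r(w)=\alpha M_w\beta,\qquad M_{a_1\cdots a_l}=M_{a_1}\cdots M_{a_l},
\]
for an integer row $\alpha$, an integer column $\beta$, and square matrices $M_a$ $(a\in\Sigma)$ over $\Z[i]\langle z\rangle$. It is \emph{numerical} if the $M_a$ can be chosen over $\Z$.
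\end{Def}

Block sums show that sums of recognizable functions are recognizable. Together with Kronecker products, they show that the numerical functions form a ring under pointwise operations (see \cite{br}). This ring contains the integer constants, the number of occurrences of a given letter, and the length $\len(w)$.

\begin{Prop}\label{series}
For each c.e.\ integral system $S$ there is a recognizable function $r$ with the following properties:
\begin{itemize}
\item[(i)] Every element of $S$ is a value of $r$.
\item[(ii)] If $r(w)\notin S$, then $r(w)+r(w)^*$ is nonnegative on all tuples of hermitian contractions.
\end{itemize}
\end{Prop}

\begin{proof}
We start with the letters $1,\dots,n+2$ and let them act on rows $(\sigma,\mu,1)$ of polynomials. The letter $j\leq n$ replaces $\mu$ by $\mu z_j$. The letter $n+1$ replaces $\mu$ by $i\mu$. The letter $n+2$ replaces the row by $(\sigma+\mu,1,1)$. Each action is right multiplication by a $3\times3$ matrix. Let $f(w)$ be the first entry of the row that $w$ produces from $(0,1,1)$. Then $f$ is recognizable, it takes every integral polynomial as a value, and $|f(w)|\leq\len(w)$.

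The function $\nu(a_1\cdots a_l)=\sum_j a_j(n+2)^{l-j}$ is a bijection from words to $\N$. It is numerical, since appending the letter $a$ maps $(\nu,1)$ to $((n+2)\nu+a,1)$. The set $\{\nu(w)\mid f(w)\in S\}$ is c.e., so it has a Diophantine representation $F(T_0,\dots,T_m)$.

Add $m$ new letters, which act as the identity in the definitions of $f$ and $\nu$. Let $\nu_j(w)$ count the occurrences of the $j$-th new letter, and put
\[
r(w)=f(w)+\len(w)\,F\big(\nu(w),\nu_1(w),\dots,\nu_m(w)\big)^2 .
\]
This function is recognizable. If $F$ vanishes at $w$, then $r(w)=f(w)\in S$, and every element of $S$ arises in this way. Otherwise the second summand is at least $\len(w)\geq|f(w)|$, which gives (ii).
\end{proof}

A real coefficient allows us to dispense with computability. If $U$ is a system involving a variable $t$, we write $U(\tau)$ for the result of substituting the real number $\tau$ for $t$.

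\begin{Lemma}\label{param}
\begin{itemize}
\item[(i)] There is a computable sequence $\varphi_0,\varphi_1,\ldots\in\Z[t]$ such that for each $J\subseteq\N$ some $\tau\in[0,1]$ satisfies
\[
\varphi_j(\tau)\in[0,\tfrac12]\ \text{ for } j\in J,\qquad \varphi_j(\tau)\in[\tfrac32,2]\ \text{ for } j\notin J.
\]
\item[(ii)] For each $n$ there is a contractive c.e.\ integral system $U$ in $(x_1,\dots,x_n,t)$ such that every contractive rational system in $x$ has the same solutions as $U(\tau)$, for some $\tau\in[0,1]$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The map $t\mapsto6t(1-t)$ sends each of $[0,\frac14]$ and $[\frac34,1]$ onto an interval containing $[0,1]$. Hence an orbit can visit these two intervals in any prescribed finite order, and by compactness in any infinite order. Let $\varphi_j$ be twice the $j$-th iterate.

(ii) List all integral hermitian polynomials in $x$ as $q_0,q_1,\dots$. Let $U$ consist of $1-t^2$, the $1-x_j^2$, and
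\[
q_j+|q_j|\,\varphi_j(t)^m\qquad(j\in\N,\ m\geq1).
\]
Given a contractive integral system $S$, choose $\tau$ for $J=\{j\mid q_j\in S\}$. For $j\in J$ the displayed inequalities together say $q_j\geqslant0$. For $j\notin J$ they hold for all contractions.
\end{proof}

The last tool reduces the number of variables and of inequalities.

\begin{Lemma}\label{gen}
Let $P$ be a finite system of equations in $z$. Let $\Phi=(\Phi_1,\dots,\Phi_g)$ be hermitian elements that generate $\M_k(\C\langle z\rangle)$ as a unital algebra. Then there is a hermitian polynomial $p$ in $g$ variables whose solutions are, up to unitary equivalence, exactly the tuples $\Phi(Z)$ with $Z$ a solution of $P$. If $P$ and $\Phi$ are rational, then $p$ can be chosen rational.
\end{Lemma}

\begin{proof}
Let $E_{ij}$ be the standard matrix units. Choose polynomials $e_{ij},\zeta_l$ in new variables $w_1,\dots,w_g$ with $e_{ij}(\Phi)=E_{ij}$ and $\zeta_l(\Phi)=z_lI_k$. If $\Phi$ is rational, they can be chosen rational by linear algebra. Consider the equations
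\begin{gather*}
e_{ij}^*=e_{ji},\quad e_{ij}e_{i'j'}=\delta_{ji'}e_{ij'},\quad \sum_ie_{ii}=1,\quad \zeta_l^*=\zeta_l,\quad \zeta_le_{ij}=e_{ij}\zeta_l,\\
w_r=\sum_{i,j}e_{ij}\,(\Phi_r)_{ij}(\zeta),\qquad f(\zeta)=0\ \text{ for all equations $f=0$ of $P$}.
\end{gather*}
They hold at $\Phi(Z)$ if $Z$ solves $P$. Conversely, in any solution the first line identifies the Hilbert space with $\C^k\otimes\mc H$ and $\zeta_l$ with $I_k\otimes Z_l$, for hermitian $Z_l$. The second line then says that the solution is $\Phi(Z)$ and that $Z$ solves $P$. Write all these equations as $f_j=0$, and put $p=-\sum_jf_j^*f_j$.
\end{proof}

\section{Finitely presented $C^*$-algebras}\label{cuntz}

We now replace infinitely many inequalities by finitely many. The values of a recognizable function will appear as mutually orthogonal blocks of one operator, and this operator is determined by a linear equation.

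Let $S$ be a contractive c.e.\ integral system in $z$. Take $r(w)=\alpha M_w\beta$ from Proposition \ref{series}, over the alphabet $\{1,\dots,d\}$. Choose a rational $\lambda>0$ with $\lambda\sum_{a,i,j}|(M_a)_{ij}|\leq\frac12$. We introduce non-hermitian variables $\gamma_0,\gamma_1$, and a column $Y$ of non-hermitian variables of the same size as $\beta$. For a binary word $v=v_1\cdots v_l$ write $\gamma_v=\gamma_{v_1}\cdots\gamma_{v_l}$. Put $u_a=\gamma_1^a\gamma_0$ for $a\in\N$. Let $D(S)$ be the finite rational system
\begin{align}
&1-z_j^2\geqslant0,\qquad z_j\gamma_0=\gamma_0z_j,\qquad z_j\gamma_1=\gamma_1z_j,\label{D1}\\
&Y=u_0u_0^*\,\beta+\lambda\sum_{a=1}^du_a\,(M_aY)\,u_a^*,\label{D2}\\
&\alpha Y+(\alpha Y)^*\geqslant0.\label{D3}
\end{align}
In \eqref{D2}, multiplication by $u_a$ and $u_a^*$ is entrywise. We call a pair of operators $\gamma_0,\gamma_1$ \emph{orthogonal} if both are contractions, and $\gamma_v^*\gamma_{v'}=0$ for all distinct binary words $v,v'$ of equal length.

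\begin{Lemma}\label{fix}
There is an algorithm that assigns to each $q\in S$ a binary word $v_q$, such that the following holds whenever $Z$ and an orthogonal pair $\gamma_0,\gamma_1$ satisfy \eqref{D1}.
\begin{itemize}
\item[(i)] Equation \eqref{D2} has a unique solution $Y$. Its entries lie in the unital $C^*$-algebra generated by $Z,\gamma_0,\gamma_1$, and have norm at most $2\max_j|\beta_j|$.
\item[(ii)] If $Z$ solves $S$, then \eqref{D3} holds.
\item[(iii)] If \eqref{D3} holds and $q\in S$, then $\gamma_{v_q}$ vanishes on the range of the negative part $q(Z)_-$.
\end{itemize}
\end{Lemma}

\begin{proof}
Give columns of operators the maximum norm. The linear part of the right side of \eqref{D2} then has norm at most $\frac12$, and the Neumann series gives (i).

For $w=a_1\cdots a_l$ let $v(w)$ be the binary word $1^{a_1}0\cdots1^{a_l}00$, so that $\gamma_{v(w)}=u_{a_1}\cdots u_{a_l}u_0$. The $Z_j$ commute with the $\gamma_a$ and their adjoints. The Neumann series therefore reads
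\begin{equation}\label{sum}
\alpha Y+(\alpha Y)^*=\sum_{l\geq0}\lambda^l\sum_{\len(w)=l}\gamma_{v(w)}\gamma_{v(w)}^*\,\big(r(w)+r(w)^*\big)(Z).
\end{equation}
If $Z$ solves $S$, every term is a product of two commuting positive operators, by Proposition \ref{series}(ii). This proves (ii).

Given $q\in S$, search for the first word $w$ with $r(w)=q$, and put $v=v_q=v(w)$. For $w'\neq w$, neither of $v(w),v(w')$ is a prefix of the other, so $\gamma_v^*\gamma_{v(w')}=0$. Multiplying \eqref{sum} by $\gamma_v^*$ on the left and $\gamma_v$ on the right, we get from \eqref{D3} that $(\gamma_v^*\gamma_v)^2q(Z)\geqslant0$. Multiplication by $q(Z)_-$ on both sides gives $-(\gamma_v^*\gamma_v)^2q(Z)_-^3\geqslant0$. As $\gamma_v^*\gamma_v$ and $q(Z)_-$ are commuting positive operators, their product is zero. This proves (iii).
\end{proof}

The Cuntz algebra $\mc O_2$ is the universal $C^*$-algebra of the relations
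\begin{equation}\label{O2}
\gamma_0^*\gamma_0=\gamma_1^*\gamma_1=\gamma_0\gamma_0^*+\gamma_1\gamma_1^*=1 .
\end{equation}
It is nuclear \cite{cun}, and $\mc O_2\otimes\mc O_2\cong\mc O_2$ by a theorem of Elliott \cite{ror}. Every solution of \eqref{O2} is an orthogonal pair.

\begin{Thm}\label{pres}
\begin{itemize}
\item[(i)] For each contractive c.e.\ rational system $S$ in $z$ there is a finite bounded rational system $P$ in variables $(z,y)$ with an isomorphism $C^*(P)\cong C^*(S)\otimes\mc O_2$ that sends $z_j$ to $z_j\otimes1$.
\item[(ii)] There is one finite bounded rational system $P$, with a distinguished variable $t$, such that for every separable unital $C^*$-algebra $\mc B$ some $\tau\in[0,1]$ satisfies
\[
C^*(P(\tau))\cong\mc B\otimes\mc O_2 .
\]
\end{itemize}
\end{Thm}

\begin{proof}
(i) Let $P$ consist of $D(S)$ and \eqref{O2}. All $\gamma_v$ are now isometries. By Lemma \ref{fix}, a solution of $P$ is the same as a solution of $S$ together with a commuting representation of $\mc O_2$. The remaining variables $Y$ are uniquely determined, uniformly bounded, and lie in the $C^*$-algebra generated by the others. So $C^*(P)=C^*(S)\otimes_{\max}\mc O_2$.

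(ii) For a tuple $X$ of hermitian contractions, let $S_X$ consist of the $1-x_j^2$ and of all integral hermitian $q$ such that $q(X)$ is positive and invertible. If $f$ is a rational polynomial and $\rho>\|f(X)\|^2$ is rational, then $S_X$ contains a positive multiple of $\rho-f^*f$. Hence $\|f(X')\|\leq\|f(X)\|$ for every solution $X'$ of $S_X$. So $C^*(S_X)$ is the unital $C^*$-algebra generated by $X$.

Let $(b_j)_{j\in\N}$ be dense in the hermitian contractions of $\mc B$, and put $b=\sum_j2^{-j}b_j\otimes u_ju_j^*$. Then $(1\otimes u_j)^*b(1\otimes u_j)=2^{-j}b_j\otimes1$. Thus $\mc B\otimes\mc O_2$ is generated by five hermitian contractions, namely $b$ and the real and imaginary parts of $1\otimes\gamma_0$ and $1\otimes\gamma_1$. With $U$ from Lemma \ref{param} for $n=5$, we get $\mc B\otimes\mc O_2\cong C^*(U(\tau))$ for some $\tau$.

Let $P$ be the system that (i) assigns to $U$. The description of its solutions gives
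\[
C^*(P(\tau))\cong C^*(U(\tau))\otimes\mc O_2\cong\mc B\otimes\mc O_2\otimes\mc O_2\cong\mc B\otimes\mc O_2.\qedhere
\]
\end{proof}

\begin{Cor}[Higman's Theorem for $C^*$-algebras]\label{higman}
Every separable unital $C^*$-algebra $\mc B$ embeds unitally into the universal $C^*$-algebra of a finitely generated archimedean quadratic module in a finitely generated free algebra. If $\mc B$ is generated by hermitian contractions $X_1,\dots,X_n$, the following are equivalent:
\begin{itemize}
\item[(i)] There is a finite bounded rational system $P$ in variables $(x,y)$ such that $X_j\mapsto x_j$ defines a unital embedding $\mc B\to C^*(P)$.
\item[(ii)] The integral hermitian polynomials $q$ for which $q(X)$ is positive and invertible form a c.e.\ set.
\end{itemize}
\end{Cor}

\begin{proof}
The first claim follows from Theorem \ref{pres}(ii). For (ii)$\Rightarrow$(i), apply Theorem \ref{pres}(i) to $S_X$. If (i) holds, then $q(X)$ is positive and invertible exactly when $q-1/m$ lies in the set from Lemma \ref{enum} for some $m\geq1$.
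\end{proof}

\section{Finite-dimensional solutions}\label{finite}

The systems of Theorem \ref{pres} have no matrix solutions at all. To obtain prescribed ones, we deform the Cuntz relations with two hermitian variables $c,h$. Consider, for $a,b\in\{0,1\}$, the system
\begin{equation}\label{T}
\begin{gathered}
0\leqslant c\leqslant h\leqslant1,\qquad \gamma_a^*\gamma_b=\delta_{ab}(1-h),\qquad h\gamma_a=2\gamma_ah,\\
(h-c)\,(2-h-2\gamma_0\gamma_0^*-2\gamma_1\gamma_1^*)=0 .
\end{gathered}
\end{equation}

\begin{Ex}\label{tree}
(1) Every representation of $\mc O_2$ solves \eqref{T} with $c=h=0$.

(2) For $N\in\N$ take the finite-dimensional Hilbert space with orthonormal basis $\xi_v$, indexed by the binary words of length at most $N$. Put $c=2^{-N}$ and
\[
h\xi_v=2^{\len(v)-N}\xi_v,\qquad \gamma_a\xi_v=\big(1-2^{\len(v)-N}\big)^{1/2}\xi_{av},
\]
where the last vector is zero if $\len(v)=N$. This solves \eqref{T}. For the last equation, note that $h=c$ on the vector of the empty word, and that $\gamma_0\gamma_0^*+\gamma_1\gamma_1^*=1-h/2$ on all other basis vectors.
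\end{Ex}

The point of \eqref{T} is that a small value of $c$ forces long words to be non-zero.

\begin{Lemma}\label{depth}
In every solution of \eqref{T} the pair $\gamma_0,\gamma_1$ is orthogonal. If $c$ is a scalar, then $\gamma_v\neq0$ whenever $2^{\len(v)}c\leq1$. If $c=0$, the solution is infinite-dimensional.
\end{Lemma}

\begin{proof}
The $\gamma_a$ are contractions. For words $v,v'$ of length $l$, induction on $l$ gives
\begin{equation}\label{prod}
\gamma_v^*\gamma_{v'}=\delta_{vv'}\prod_{j=0}^{l-1}(1-2^jh).
\end{equation}
This proves the first claim.

Let $c$ be a scalar, and let $\mu\geq c$ be the minimum of the spectrum of $h$. We show that $\mu=c$. This is clear if $\mu=0$. Otherwise choose unit vectors $\xi_j$ with $(h-\mu)\xi_j\to0$. The operator $h-\mu/2$ is invertible, and
\[
(h-\mu/2)\gamma_a^*=\tfrac12\gamma_a^*(h-\mu).
\]
Hence $\gamma_a^*\xi_j\to0$. The last equation of \eqref{T} now yields $(\mu-c)(2-\mu)=0$, so $\mu=c$.

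By \eqref{prod}, the number $\prod_{j<l}(1-2^jc)$ thus lies in the spectrum of $\gamma_v^*\gamma_v$. It is positive if $2^lc\leq1$. For $c=0$ we obtain, for every $l$, a family of $2^l$ non-zero operators with mutually orthogonal ranges.
\end{proof}

For positive $c$ we can therefore enforce only finitely many inequalities. We will use a Diophantine equation to ensure that these include all the ones we need. Integers enter through the relations
\begin{equation}\label{su2}
\begin{gathered}
{[J_1,J_2]}=2icJ_3,\qquad [J_2,J_3]=2icJ_1,\qquad [J_3,J_1]=2icJ_2,\\
J_1^2+J_2^2+J_3^2=y(y+2c)
\end{gathered}
\end{equation}
for hermitian $J_1,J_2,J_3$. For scalars $c>0$ and $y\geq0$, they have a solution if and only if $y/c\in\N$, and then they have one of dimension $y/c+1$. Indeed, the bounded operators $J_l/c$ integrate to a unitary representation of $\mathrm{SU}(2)$. This is a direct sum of irreducible ones, and in dimension $\nu+1$ the Casimir operator $\sum_l(J_l/c)^2$ equals $\nu(\nu+2)$.

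\begin{Thm}\label{sim}
Let $S$ be a c.e.\ system, and let $(S_k)_{k\in\N}$ be a computable sequence of finite systems, all contractive, rational, and in the variables $z$. There is a finite bounded rational system $P$, in $z$ and further variables, with the following properties:
\begin{itemize}
\item[(i)] If $Z$ solves $S$, then $1_{\mc F}\otimes Z$ is the $z$-part of a solution of $P$, for some Hilbert space $\mc F\neq0$. If $Z$ also solves some $S_k$, then $\mc F$ can be chosen finite-dimensional.
\item[(ii)] The $z$-part of an irreducible solution of $P$ solves $S$ or some $S_k$. If this solution is finite-dimensional, its $z$-part solves some $S_k$.
\end{itemize}
\end{Thm}

\begin{proof}
We may assume that all systems are integral. Let $\tilde S$ be the contractive c.e.\ system in $(z,c,y_0)$ that consists of $S$, of $1-c^2$ and $1-y_0^2$, and of the polynomials
\[
q^{(k)}=cqc+|q|\,(y_0-kc)^2\qquad(k\in\N,\ q\in S_k).
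\]
Apply Lemma \ref{fix} to $\tilde S$. Let $N_k$ be the maximal length of the words that it assigns to the finitely many $q^{(k)}$ with $q\in S_k$. The function $k\mapsto N_k$ is computable. So the set $\{(k,2^{N_k})\mid k\in\N\}$ has a Diophantine representation $F(T_0,T_1,\dots,T_m)$. Choose $e>\deg F$, and put
\[
\tilde F(c,y_0,\dots,y_m)=c^eF(y_0/c,\dots,y_m/c).
\]
This is a polynomial that vanishes at the origin. We let $P$ consist of
\begin{itemize}
\item the systems $D(\tilde S)$ and \eqref{T};
\item equations saying that $c,y_0,\dots,y_m$ commute with all variables;
\item the conditions $0\leqslant y_j\leqslant1$ and $\tilde F(c,y_0,\dots,y_m)=0$;
\item for each $j$, a copy of \eqref{su2} with $y=y_j$ and three new variables $J_{j,1},J_{j,2},J_{j,3}$.
\end{itemize}
The column $Y$ is bounded by Lemmas \ref{depth} and \ref{fix}(i). All other variables are bounded directly by the relations.

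(i) Let $Z$ solve $S$. Put $c=0$, $y_j=0$ and $J_{j,l}=0$, and take $\mc F,\gamma_0,\gamma_1,h$ from Example \ref{tree}(1). Then $(Z,0,0)$ solves $\tilde S$, and Lemma \ref{fix} provides $Y$.

Now let $Z$ also solve $S_k$. Choose $\nu_0,\dots,\nu_m\in\N$ with $\nu_0=k$, $\nu_1=2^{N_k}$ and $F(\nu_0,\dots,\nu_m)=0$. Choose $N$ with $2^N\geq\max_j\nu_j$, and put $c=2^{-N}$ and $y_j=\nu_jc$. For $k'\in\N$ and $q\in S_{k'}$ we have
\[
q^{(k')}(Z,c,y_0)=c^2\big(q(Z)+|q|(k-k')^2\big)\geqslant0,
\]
both for $k'=k$ and for $k'\neq k$. So $(Z,c,y_0)$ solves $\tilde S$. Let $\mc F$ be the tensor product of the space from Example \ref{tree}(2) with the spaces $\C^{\nu_j+1}$, which carry the solutions of \eqref{su2}. Again Lemma \ref{fix} provides $Y$.

(ii) In an irreducible solution, $c$ and the $y_j$ are scalars. We claim that
\begin{equation}\label{claim}
\tilde q\in\tilde S,\quad 2^{\len(v_{\tilde q})}c\leq1\quad\Longrightarrow\quad\tilde q(Z,c,y_0)\geqslant0 .
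\end{equation}
Let $\mc H_0$ be the closure of the range of $\tilde q(Z,c,y_0)_-$. By \eqref{D1}, it reduces $\gamma_0$, $\gamma_1$ and $h=1-\gamma_0^*\gamma_0$. If $\mc H_0\neq0$, the restrictions to $\mc H_0$ thus form a solution of \eqref{T} with the same $c$. In this solution $\gamma_{v_{\tilde q}}=0$ by Lemma \ref{fix}(iii), which contradicts Lemma \ref{depth}. This proves \eqref{claim}.

If $c=0$, then $Z$ solves $S$ by \eqref{claim}, and the solution is infinite-dimensional by Lemma \ref{depth}. If $c>0$, then all $y_j/c$ lie in $\N$, and they form a zero of $F$. So $y_0=kc$ and $2^{N_k}c=y_1\leq1$ for some $k$. For $q\in S_k$ we can now apply \eqref{claim} to $q^{(k)}$, and obtain $c^2q(Z)\geqslant0$. Hence $Z$ solves $S_k$.
\end{proof}

\section{Free convex hulls}\label{convex}

We consider families $K=(K_s)_{s\geq1}$ with $K_s\subseteq\Her_s(\C)^n$. Such a family is \emph{matrix convex} if it is closed under direct sums and under compressions $A\mapsto V^*AV$ by isometries. It may be empty. It is \emph{compact} if all levels $K_s$ are compact. In the matrix convex case, a bound for $K_1$ is then a bound for the operator norms on all levels.

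A \emph{pencil} is a hermitian matrix polynomial of degree at most one. By the Effros--Winkler theorem \cite{ew}, for each matrix tuple $A$ outside a compact matrix convex set $K$ there is a pencil $\ell$ with $\ell\geqslant0$ on $K$ and $\ell(A)\not\geqslant0$. After adding a small constant and perturbing the coefficients, we may assume that $\ell$ is rational and that $\ell\geqslant\varepsilon$ on $K$ for some $\varepsilon>0$.

\begin{Def}
For a system $P$ in variables $(x,y)$, with $x=(x_1,\dots,x_n)$, put
\[
\oconv_x(P)_s=\{V^*XV\mid (X,Y)\text{ solves $P$ on some }\mc H,\ V\colon\C^s\to\mc H\text{ an isometry}\}.
\]
Define $\mconv_x(P)_s$ in the same way, with $\mc H$ finite-dimensional.
\end{Def}

For $P=\{p\}$ these are the projections to the $x$-coordinates of the hulls $\oconv(C(p))$ and $\mconv(C(p))$ of \cite{ant}. We can now state the main result.

\begin{Thm}\label{main}
For two families $L,K$ in $n$ variables, the following are equivalent:
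\begin{itemize}
\item[(i)] There is a finite bounded system $P$ with $\mconv_x(P)=L$ and $\oconv_x(P)=K$.
\item[(ii)] There is such a system that consists of one polynomial $p$ in $n+2$ variables.
\item[(iii)] $L\subseteq K$ are matrix convex, $K$ is compact, and there is a finitely generated subfield of $\R$ over which every $L_s$ is a countable union of semialgebraic sets.
\end{itemize}
\end{Thm}

\begin{proof}
(i)$\Rightarrow$(iii): Both hulls are matrix convex, because solutions are closed under finite direct sums. By Stinespring's theorem, $K_s$ is a continuous image of the compact set of unital completely positive maps $C^*(P)\to\M_s(\C)$. The compressions to size $s$ of the solutions of size $r$ form a semialgebraic set, by the Tarski--Seidenberg theorem. It is defined over the field generated by the real and imaginary parts of the coefficients of $P$. The union of these sets over $r$ is $L_s$.

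(iii)$\Rightarrow$(i): After rescaling $x$ by a rational factor, we can assume that $K$ consists of contractions. Write the given field as $\Q(\theta)$ with $\theta=(\theta_1,\dots,\theta_e)\in[-1,1]^e$.

\emph{Step 1: a system for $K$.} Let $\Lambda$ be a set of rational pencils whose common matrix solutions are $K$. Let $S^K$ consist of the $1-x_j^2$ and all $v^*\ell v$, where $\ell\in\Lambda$ and $v$ is a column of rational polynomials in $x$. For an operator tuple $X$ we claim that
\begin{equation}\label{SK}
\begin{aligned}
X\text{ solves }S^K&\iff\ell(X)\geqslant0\text{ for all }\ell\in\Lambda\\
&\iff\text{all finite-dimensional compressions of $X$ lie in $K$}.
\end{aligned}
\end{equation}
The second equivalence holds because $\ell(V^*XV)=(I\otimes V)^*\ell(X)(I\otimes V)$, and each test vector lies in the range of some $I\otimes V$. These two conditions imply that $X$ consists of contractions and solves $S^K$. Conversely, let $X$ solve $S^K$. By decomposing $X$, we can assume that it has a cyclic vector $\xi$. Then the vectors $v(X)\xi$ are dense, and so $\ell(X)\geqslant0$. This proves \eqref{SK}.

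By Lemma \ref{param}(ii) there is $\tau'$ such that $U(\tau')$ has the same solutions as $S^K$.

\emph{Step 2: systems for $L$.} Enumerate computably, by an index $k\in\N$, all pairs $(s,G)$. Here $s\geq1$, and $G$ is a finite set of commutative polynomials over $\Z$ in $t=(t_1,\dots,t_e)$ and the real coordinates of $\Her_s(\C)^n$. Put
\[
W_k=\{A\in\Her_s(\C)^n\mid g(\theta,A)\geq0\text{ for all }g\in G\}.
\]
Every semialgebraic set over $\Q(\theta)$ is a countable union of sets $W_k$. To see this, clear denominators, and replace each strict inequality $g>0$ by the union of the conditions $mg-1\geq0$, $m\geq1$. Thus $L=\bigcup_{k\in J}W_k$ for some $J\subseteq\N$. Choose $\tau''$ for $J$ as in Lemma \ref{param}(i).

We work with the variables $z=(x,u,t,t',t'')$, where $u$ is non-hermitian. For the $k$-th pair $(s,G)$ and $1\leq i,j\leq s$ put
\[
e_{ij}=u^{i-1}(1-uu^*)(u^*)^{j-1},\qquad \eta_{l,ij}=\sum_{m=1}^se_{mi}\,x_l\,e_{jm}.
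\]
Note that $e_{ij}^*=e_{ji}$ and $\eta_{l,ij}^*=\eta_{l,ji}$. Let $S_k$ be the contractive system with the following further conditions:
\begin{itemize}
\item $e_{ij}e_{i'j'}=\delta_{ji'}e_{ij'}$ and $\sum_ie_{ii}=1$;
\item the $\eta_{l,ij}$ commute with each other;
\item $g(t,\eta)\geqslant0$ for all $g\in G$;
\item $1-\varphi_k(t'')\geqslant0$.
\end{itemize}
In $g(t,\eta)$ we insert the real and imaginary parts of the $\eta_{l,ij}$ for the coordinates, order the factors in some fixed way, and take the hermitian part.

Specialize $(t,t',t'')$ to $(\theta,\tau',\tau'')$. If $k\notin J$, then $S_k$ has no solution. If $k\in J$, each $A\in W_k$ gives a solution, with $u=\sum_{i<s}E_{i+1,i}$. Conversely, in any solution the $e_{ij}$ are matrix units, and the $\eta_{l,ij}$ are the entries of $X_l$ with respect to them. Hence $X\in\M_s(\mc C)^n$ for a commutative $C^*$-algebra $\mc C$, and every character of $\mc C$ maps $X$ into $W_k\subseteq L\subseteq K$. It follows that $\ell(X)\geqslant0$ for all $\ell\in\Lambda$. If the solution is finite-dimensional, then $X$ is unitarily equivalent to a direct sum of points of $W_k$, and so lies in $L$.

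\emph{Step 3: conclusion.} Let $S$ be the contractive system in $z$ whose further conditions are those of $U$ in the variables $(x,t')$. Apply Theorem \ref{sim} to $S$ and $(S_k)$. Let $P$ be the resulting system, with $(\theta,\tau',\tau'')$ substituted for $(t,t',t'')$.

Every $A\in K$, together with any contraction $u$, solves the specialized system $S$. If $A\in L$, then for suitable $u$ it also solves some $S_k$. So Theorem \ref{sim}(i) gives $K\subseteq\oconv_x(P)$ and $L\subseteq\mconv_x(P)$.

By Theorem \ref{sim}(ii) and Steps 1 and 2, all $\ell\in\Lambda$ are nonnegative on all irreducible solutions of $P$. They are thus positive as matrices over $C^*(P)$, and \eqref{SK} gives $\oconv_x(P)\subseteq K$. A finite-dimensional solution of $P$ is a direct sum of irreducible ones, and the $x$-part of each summand lies in $L$. Since $L$ is matrix convex, $\mconv_x(P)\subseteq L$.

(i)$\Rightarrow$(ii): Replace each inequality $q\geqslant0$ by an equation $q=y_q^2$, with a new hermitian variable $y_q$. This preserves boundedness and both hulls. So we can assume that $P$ is a system of equations in $(x,y_1,\dots,y_m)$. In $\M_{m+1}(\C\langle x,y\rangle)$, with indices $0,\dots,m$, put
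\[
a=\sum_{j=1}^mjE_{jj},\qquad b=\sum_{j=1}^m(E_{0j}+E_{j0}+y_jE_{jj}).
\]
All $E_{jj}$ are polynomials in $a$. For $j\geq1$ we have $E_{j0}=E_{jj}bE_{00}$, $E_{0j}=E_{00}bE_{jj}$ and $y_jI=\sum_iE_{ij}bE_{ji}$. So $\Phi=(x_1I,\dots,x_nI,a,b)$ generates the matrix algebra. The polynomial $p$ from Lemma \ref{gen} defines a bounded system. The $x$-parts of its solutions are the tuples $I_{m+1}\otimes X$, where $(X,Y)$ solves $P$. Hence it has the same hulls as $P$.

(ii)$\Rightarrow$(i) is trivial.
\end{proof}

For rational coefficients the only further obstruction is computability.

\begin{Thm}\label{rational}
Let $L,K$ satisfy the conditions of Theorem \ref{main}. The polynomial $p$ can be chosen with coefficients in $\Z[i]$ if and only if both of the following hold:
\begin{itemize}
\item[(i)] $L$ is the union of a c.e.\ family of semialgebraic sets over $\Q$.
\item[(ii)] $K$ is the set of common matrix solutions of a c.e.\ family of rational pencils.
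\end{itemize}
\end{Thm}

\begin{proof}
Let $p$ be integral. Then (i) follows as in Theorem \ref{main}, since quantifier elimination is effective. For (ii), take the pencils in $x$ from the set in Lemma \ref{enum}. They are nonnegative on $K$. They include every rational pencil that is $\geqslant\varepsilon$ on $K$ for some $\varepsilon>0$, since such a pencil is $\geqslant\varepsilon$ on all solutions of $p$. So they define $K$.

Conversely, assume (i) and (ii). In the proof of Theorem \ref{main} we can then take $e=0$, and choose $\Lambda$ and $J$ to be c.e. Use the c.e.\ system $S^K$ in place of $U$. Drop the conditions involving $t''$, and list only the $S_k$ with $k\in J$, allowing repetitions. If $J$ is empty, list a system without solutions. No real parameter occurs now, so $P$ is rational. The reduction to one polynomial preserves this, and we finally clear denominators.
\end{proof}

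Except in degenerate cases, one of the two additional variables can be hidden in $x$.

\begin{Prop}\label{one}
Let $L,K$ satisfy the conditions of Theorem \ref{main}. Assume that $L_1$ contains two points, or that $L$ is empty and $K_1$ contains two points. Then $p$ can be chosen in $n+1$ variables. In particular, every compact matrix convex set in $n$ variables equals $\oconv_x(p)$ for a polynomial $p$ in $n+1$ variables that defines a bounded system.
\end{Prop}

\begin{proof}
Choose a segment $\alpha+[-1,1]\beta$ with $\beta\neq0$ in $L_1$, or in $K_1$ if $L$ is empty. As before, realize $L,K$ by a bounded system $P$ of equations in $(x,y_1,\dots,y_m)$. With indices $0,\dots,m+2$, put
\begin{align*}
b&=E_{01}+E_{10}+\sum_{j\geq2}jE_{jj},\\
T&=\varepsilon\Big(\sum_{j\geq1,\ j\neq2}(E_{2j}+E_{j2})+\sum_{j\geq3}y_{j-2}E_{jj}\Big),\\
\Phi_l&=x_lE_{00}+\alpha_l(I-E_{00})+\beta_lT\qquad(l=1,\dots,n).
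\end{align*}
Here $\varepsilon>0$ is so small that $T$ is a contraction on all solutions of $P$.

The matrices $E_{00}+E_{11}$ and $E_{jj}$, $j\geq2$, are polynomials in $b$. Choose $l$ with $\beta_l\neq0$. Then
\[
(E_{00}+E_{11})\Phi_lE_{22}=\varepsilon\beta_lE_{12},\qquad bE_{12}=E_{02},\qquad E_{jj}\Phi_lE_{22}=\varepsilon\beta_lE_{j2}\quad(j\geq3).
\]
So $(\Phi_1,\dots,\Phi_n,b)$ generates all matrix units. The diagonal entries of $\Phi_1,\dots,\Phi_n$ then give all variables, and Lemma \ref{gen} applies.

The solutions of the resulting polynomial $p$ are bounded. Their $x$-parts are $X\oplus(\alpha+\beta T')$, where $(X,Y)$ solves $P$ and $T'$ is a hermitian contraction. Every finite-dimensional compression of the second summand is unitarily equivalent to a direct sum of points of the segment. A finite-dimensional compression of a direct sum factors through finite-dimensional compressions of the summands. Hence $\oconv_x(p)=K$, and $\mconv_x(p)=L$ if $L$ is non-empty. If $L$ is empty, neither $P$ nor $p$ has a finite-dimensional solution.

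For the last claim take $L$ empty. If $K_1=\{\alpha\}$, use $p=-y^2-\sum_j(x_j-\alpha_j)^2$ instead. If $K$ is empty, use $p=-1$.
\end{proof}

\begin{Ex}
Neither bound on the number of variables can be lowered.

(1) Let $K_1=\{0\}$ and let $L$ be empty. Then $X=0$ in every solution. With only one further variable, a solution generates a commutative $C^*$-algebra. Any character of this algebra gives a point of $L_1$. So $n+2$ is optimal in Theorem \ref{main}.

(2) Let $\Omega\subseteq\R^2$ be the closed convex hull of the points $\omega_j=(1/j,1/j^2)$, $j\geq1$. Suppose that $\Omega=\oconv_x(P)_1$ for a finite system $P$ in $x_1,x_2$ alone. Write $\omega_j=\langle X\xi,\xi\rangle$ for a solution $X$ and a unit vector $\xi$. There are two linearly independent affine functions $f_1,f_2$ that are nonnegative on $\Omega$ and vanish at $\omega_j$. Then $f_i(X)\geqslant0$, and hence $f_i(X)\xi=0$. So $\xi$ is a joint eigenvector, and $\omega_j$ is a scalar solution of $P$.

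The scalar solutions thus form a closed semialgebraic set with convex hull $\Omega$, and $\Omega$ is semialgebraic. This is impossible, since its set of extreme points is countably infinite. So the projection in Proposition \ref{one} cannot be avoided.
\end{Ex}

At scalar level we obtain the following statement.

\begin{Cor}\label{scalar}
Let $\Omega_0\subseteq\Omega\subseteq\R^n$ be convex, with $\Omega$ compact. Assume that $\Omega_0$ is a countable union of semialgebraic sets over a finitely generated field. Then some polynomial $p$ in $n+2$ variables defines a bounded system with
\[
\mconv_x(p)_1=\Omega_0,\qquad\oconv_x(p)_1=\Omega .
\]
If $\Omega_0$ contains two points, then $n+1$ variables suffice.
\end{Cor}

\begin{proof}
Let $K_s$ consist of all tuples with joint numerical range in $\Omega$. Let $L_s$ consist of all finite sums $\sum_j\omega_j\otimes B_j$ with $\omega_j\in\Omega_0$, $B_j\geqslant0$ and $\sum_jB_j=I_s$. This pair satisfies Theorem \ref{main}(iii). For the last claim use Proposition \ref{one}.
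\end{proof}

For $\Omega_0$ one can take any open convex subset of $\Omega$, or the convex hull of any set of rational points of $\Omega$. So the closure of the first hull can be any convex body inside the second. If a projection of a set is not semialgebraic, then neither is the set itself. Thus the two non-semialgebraicity theorems of \cite{ant} are special cases, and they hold already in three variables.

We finish with the membership problem, which concerns the intersection of a finitely generated quadratic module with a finite-dimensional space (see \cite{aug,ant}).

\begin{Cor}
Let $\mc V=\operatorname{span}_\R\{1,x_1,\dots,x_n\}$.
\begin{itemize}
\item[(i)] Let $\Gamma\subsetneq\mc V$ be any closed convex cone with $1$ in its interior. There is an archimedean quadratic module $\mc Q$ with two generators in $\C\langle x_1,\dots,x_n,y\rangle$ such that
\[
\operatorname{int}\Gamma\subseteq\mc Q\cap\mc V\subseteq\Gamma .
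\]
\item[(ii)] Let $\rho\geq0$ be the infimum of a computable sequence of rational numbers. There is an archimedean quadratic module $\mc Q$ with two integral generators in $\C\langle x_1,y_1,y_2\rangle$, such that $x_1$ has norm $\rho$ in its universal $C^*$-algebra. If $\rho$ is not computable, it is undecidable for which $\mu\in\Q$ we have $\mu-x_1\in\mc Q$.
\end{itemize}
\end{Cor}

\begin{proof}
(i) The set $\Omega=\{\omega\in\R^n\mid f(\omega)\geq0\text{ for all }f\in\Gamma\}$ is compact, convex and non-empty. By the bipolar theorem, $\Gamma$ consists of the affine functions that are nonnegative on $\Omega$. Its interior consists of those that are strictly positive on $\Omega$. Proposition \ref{one} gives $p$ in $n+1$ variables with $\oconv_x(p)_1=\Omega$. Put $\mc Q=\mc Q(p)$. Elements of $\mc Q\cap\mc V$ are nonnegative on $\Omega$, and the other inclusion is the Positivstellensatz.

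(ii) Apply Theorem \ref{rational} with $L$ empty and $K_s=\{A\mid0\leqslant A\leqslant\rho\}$, and put $\mc Q=\mc Q(p)$. The norm of $x_1$ is then $\rho$. We have $\mu-x_1\in\mc Q$ for $\mu>\rho$, and $\mu-x_1\notin\mc Q$ for $\mu<\rho$. A decision procedure would therefore compute $\rho$.
\end{proof}

\end{document}
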